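\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Col}{Col}

\title[Automorphism groups in a strong orbit equivalence class]{The automorphism groups that occur in a strong orbit equivalence class}
\author{Claude}
\date{Autonomous unpublished manuscript}

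\subjclass[2020]{37B05, 37B10 (Primary); 37A20, 20J06 (Secondary)}
\keywords{Minimal Cantor systems, strong orbit equivalence, automorphism groups, dimension groups, subshifts}

\begin{document}
\begin{abstract}
We prove that a countable group is the automorphism group of a minimal Cantor system in every strong orbit equivalence class if and only if it is isomorphic to $\Z\times G$ with $G$ torsion-free. For an arbitrary class, we determine the finitely generated automorphism groups that act trivially on the dimension group, and we realize the virtually cyclic ones by subshifts. For the classes of Sturmian subshifts and of odometers, we obtain the complete list of countable automorphism groups. The main tool is a lifting theorem: an action of a countable group with torsion-free kernel, in which a central element acts minimally, lifts to the full automorphism group of an extension with the same dimension group.
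\end{abstract}

\maketitle

\section{Introduction}
Giordano, Putnam and Skau \cite{GPS95} proved that two minimal Cantor systems are strong orbit equivalent exactly when their unital ordered dimension groups are isomorphic. Since then, much work has gone into finding the range of a conjugacy invariant inside one strong orbit equivalence class. The simplex of invariant measures and the rational eigenvalues are constant on a class. Entropy takes every value in every class \cite{BH94,Sugisaki03}, and there is a similar freedom for measurable models \cite{Ormes97} and for word complexity \cite{CD22,CD26}.

This article treats the same problem for the automorphism group $\Aut(X,T)$, the group of homeomorphisms of $X$ that commute with $T$. Cheriyath and Donoso \cite{ChD} recently showed that the smallest possible group is always available: each class contains a subshift whose automorphisms are the powers of the shift. If the class is left free, large groups are known to act. Cortez and Petite \cite{CP} embedded every countable residually finite group in the automorphism group of a minimal Cantor system, and Glasner, Tsankov, Weiss and Zucker \cite{GTWZ} did the same for countable subgroups of compact groups. These results do not prescribe the dimension group. For related questions under continuous orbit equivalence, see \cite{GP}.

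The dimension group does impose restrictions. An automorphism acts on it through the mod map of \cite{GPS99}, and we call the automorphism \emph{inert} if this action is trivial. Matui \cite{Matui} proved that finite groups of inert automorphisms are cyclic, and he characterized the dimension groups for which inert automorphisms of finite order can exist. His paper and \cite{ChD} are the closest predecessors of this one. We show that the restrictions on inert automorphisms are of a very limited kind. For finitely generated groups they all come from one virtually cyclic abelian quotient, and the kernel of this quotient is only required to be torsion-free.

\subsection{Main results}
Our first result identifies the groups that are compatible with all classes.

\begin{theorem}\label{thm:universal}
A countable group $\Gamma$ is isomorphic to the automorphism group of some minimal Cantor system in every strong orbit equivalence class if and only if $\Gamma\cong\Z\times G$ with $G$ torsion-free.
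\end{theorem}

No approximation property is asked of $G$. It may be free, simple, or have property (T). For instance, each of these kinds of group occurs in the class of the dyadic odometer. The existence part of Theorem~\ref{thm:universal} is a special case of the following lifting theorem.

\begin{theorem}\label{thm:lift}
Let a countable group $\Gamma$ act on a Cantor set $Y$, and let $t$ be a central element of $\Gamma$ that acts minimally. The following are equivalent.
\begin{enumerate}
\item The kernel $G$ of the action is torsion-free.
\item There are a faithful action of $\Gamma$ on a Cantor set $X$, with $t$ acting minimally, and an equivariant factor map $X\to Y$ that induces an isomorphism of unital ordered groups $K^0(Y,t)\to K^0(X,t)$.
\end{enumerate}
When these conditions hold, $X$ can be chosen so that $\Aut(X,t)=\Gamma$.
\end{theorem}

Now fix a class, with dimension group $(K,K^+,u)$. We say that an integer $m\ge1$ is \emph{admissible} if $K/mK\cong\Z/m\Z$. For such an $m$, put
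\[
A_m=\bigl\{(q,r)\in\Q\times\Hom(K,\tfrac1m\Z/\Z)\ :\ r(u)=q+\Z\bigr\},\qquad t_m=(1,0).
\]
The group $A_m$ is abelian and $A_m/\langle t_m\rangle\cong\Z/m\Z$. The integer $1$ is always admissible, and $A_1=\Z$.

\begin{theorem}\label{thm:class}
Let $\Gamma$ be a countable group and $t\in\Gamma$ a central element of infinite order. Assume that one of the following holds, and define the target accordingly.
\begin{enumerate}
\item[(a)] $\Gamma$ is finitely generated. A target is any pair $(A_m,t_m)$ with $m$ admissible.
\item[(b)] $K$ is a free abelian group. The target is $(\Z,1)$.
\item[(c)] The class contains an odometer $O$. The target is $(O,1)$.
\end{enumerate}
Then the following are equivalent.
\begin{enumerate}
\item For some $(X,T)$ in the class, $\Gamma$ embeds in the group of inert automorphisms, with $t\mapsto T$.
\item For some $(X,T)$ in the class, all automorphisms are inert and $\Gamma\cong\Aut(X,T)$, with $t\mapsto T$.
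\item There are a target $(A,t_A)$ and a homomorphism $\Gamma\to A$ with torsion-free kernel that sends $t$ to $t_A$.
\end{enumerate}
\end{theorem}

We call a class \emph{rigid} if $(K,K^+,u)$ has no automorphism other than the identity. This is the case when $K$ is an ordered subgroup of $\R$, and in particular for the classes of Sturmian subshifts and of odometers. In a rigid class every automorphism is inert. So Theorem~\ref{thm:class} lists all finitely generated automorphism groups in a rigid class, and all countable ones in the Sturmian and odometer classes.

The systems given by Theorem~\ref{thm:lift} are built as inverse limits, and we do not claim that they are expansive. For virtually cyclic groups we do obtain subshifts.

\begin{theorem}\label{thm:subshift}
For every admissible $m$, the class contains a minimal subshift whose automorphism group consists of inert automorphisms and is isomorphic to $A_m$, with the shift corresponding to $t_m$. In a rigid class, these are the only virtually cyclic automorphism groups.
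\end{theorem}

The case $m=1$ is the result of \cite{ChD} quoted above, and the proof of the general case builds on it.

The difficulty in Theorem~\ref{thm:lift} is that every integer-valued continuous function on $X$ must be cohomologous to a function on $Y$. So the number of occurrences of any pattern along a $t$-orbit must be controlled up to a bounded error, simultaneously on all the orbits that $G$ permutes. For a general $G$ there are no F{\o}lner sets or finite models with which to organize this count. We use instead an invariant \emph{integer-valued signed} measure of total mass one on a space of colorings of $\Gamma$. It exists because $G$ is torsion-free. It prescribes exact values for all the counts, and we reach these values by changing a statistically typical coloring at isolated sites.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects background and a lemma on towers. Section~\ref{sec:obstruction} derives the restrictions on groups of inert automorphisms. The lifting theorem is proved in Section~\ref{sec:lift}, and the subshifts of Theorem~\ref{thm:subshift} are constructed in Section~\ref{sec:subshift}. In Section~\ref{sec:final} we deduce Theorems~\ref{thm:universal} and~\ref{thm:class} and give examples.

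\section{Preliminaries}\label{sec:prelim}

\subsection{Dimension groups}
Let $T$ be a homeomorphism of a compact metrizable zero-dimensional space $X$. We write $C(X)$ for the ring of continuous functions $X\to\Z$, and $\CM(X)$ for the set of $T$-invariant probability measures. Functions $f,f'\in C(X)$ are \emph{cohomologous}, written $f\sim f'$, if $f-f'=h\circ T-h$ for some $h\in C(X)$.

For a minimal Cantor system, the \emph{dimension group} is $K^0(X,T)=C(X)/{\sim}$. Its positive cone consists of the classes of non-negative functions and its unit is $u=[1]$. We use the following standard facts \cite{HPS92,GPS95,DP}.
\begin{itemize}
\item Two minimal Cantor systems are strong orbit equivalent if and only if their dimension groups are isomorphic as unital ordered groups.
\item $K^0(X,T)$ is torsion-free and not cyclic. A nonzero class $[f]$ is positive if and only if $\int f\,d\mu>0$ for all $\mu\in\CM(X)$.
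\item If $U\subseteq X$ is nonempty and clopen, extension by zero is an order isomorphism from the dimension group of the induced system on $U$ onto $K^0(X,T)$.
\item A factor map of minimal Cantor systems induces an order embedding of dimension groups \cite{GW}.
\end{itemize}
If $u=q[f]$, then $1-qf=h\circ T-h$ for some $h$, and $h \bmod q$ is a factor map onto the rotation by $1$ of $\Z/q\Z$.

\subsection{Automorphisms and asymptotic components}
The fixed point set of an automorphism of a minimal system is closed and invariant. Hence $\Aut(X,T)$ acts freely on $X$.

Two points $x,x'$ are \emph{asymptotic} if the distance between $T^{-n}x$ and $T^{-n}x'$ tends to $0$ as $n\to\infty$. Two orbits are equivalent if they contain asymptotic points, and an equivalence class with more than one orbit is an \emph{asymptotic component}. Every infinite minimal subshift has one. For a minimal system, $\Aut(X,T)/\langle T\rangle$ acts freely on the set of asymptotic components \cite{DDMP16}. Indeed, if $x$ is asymptotic to $T^n\phi(x)$, then $T^n\phi$ has a fixed point by compactness, so it is the identity.

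\subsection{Systems over a base}
Let $\Gamma$, $t$ and $Y$ be as in Theorem~\ref{thm:lift}. A \emph{space over $Y$} is a nonempty compact metrizable zero-dimensional $\Gamma$-space $S$ with a continuous equivariant map to $Y$. The image of $s\in S$ is always denoted by $y$, the image of a measure $\mu$ is denoted by $\mu_Y$, and functions on $Y$ are also regarded as functions on $S$. The notations $\CM(S)$ and $\sim$ refer to the action of $t$. Since $t$ is central, $\Gamma$ preserves both.

The next lemma is the usual tower argument; compare \cite{GW}.

\begin{lemma}\label{lem:towers}
Let $S$ be a space over $Y$ and let $\varepsilon>0$.
\begin{enumerate}
\item For $n\ge1$, every clopen set $U\subseteq S$ has a partition into clopen sets $U_1,\dots,U_n$, possibly empty, with $|\mu(U_i)-\mu(U)/n|<\varepsilon$ for all $i$ and all $\mu\in\CM(S)$.
\item If $P\subseteq Y$ is nonempty and clopen and $\varphi\colon Y\to\R$ is locally constant, there is $h\in C(Y)$ supported in $P$ with $|\int(h-\varphi)\,d\mu|<\varepsilon$ for all $\mu\in\CM(Y)$.
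\item Let $R^+,R^-\subseteq S$ be clopen and $\varphi\in C(S)$. Suppose that $|\int\varphi\,d\mu|<\min\{\mu(R^+),\mu(R^-)\}$ for all $\mu\in\CM(S)$. Then there are clopen sets $U^\pm\subseteq R^\pm$ with $\varphi\sim\one_{U^+}-\one_{U^-}$. Moreover, there are a nonempty clopen set $U\subseteq R^+\setminus U^+$ and $i\in\Z$ with $t^iU\subseteq R^-\setminus U^-$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $N$, any nonempty open subset of $Y$ contains a nonempty clopen set whose return times are at least $N$. These times are bounded, by minimality. The preimage of this set is the base of a clopen Kakutani--Rokhlin partition of $S$, and the base has measure at most $1/N$ for every $\mu\in\CM(S)$. After subdividing the towers, any given finite family of locally constant functions is constant on levels. Two such integer-valued functions with the same sum along each tower are cohomologous. If such a function has positive integral for all $\mu\in\CM(S)$, its tower sums are positive once $N$ is large.

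For (1), distribute the levels contained in $U$ cyclically among the $U_i$. For (2), take the base in $P$ and let $h$ be equal, on the base of each tower, to the integer part of the sum of $\varphi$ along that tower. For (3), take $N$ so large that each tower sum $n$ of $\varphi$ is smaller in absolute value than the number of levels of that tower in $R^+$, and than the number in $R^-$. Put $n$ levels in $U^+$ if $n\geq0$, and $-n$ levels in $U^-$ otherwise. Every tower still has an unused level in $R^+$ and one in $R^-$, which gives $U$ and $i$.
\end{proof}

\section{Dimension groups and inert automorphisms}\label{sec:obstruction}
In this section $(X,T)$ is a minimal Cantor system, $M=C(X)$ and $K=K^0(X,T)$. Let $\Gamma$ be a group of inert automorphisms containing $T$, and let $Q=\Gamma/\langle T\rangle$.

We use the Hochschild--Serre spectral sequence $E_2^{p,q}=H^p(Q,H^q(\langle T\rangle,M))$ and its multiplicative structure \cite{HS,Evens}. We have $H^0(\langle T\rangle,M)=\Z$ by minimality, $H^1(\langle T\rangle,M)=K$, and $H^q(\langle T\rangle,M)=0$ for $q\ge2$. As $Q$ acts trivially on $K$, the differential $d_2$ is a homomorphism $e\colon K\to H^2(Q,\Z)$, and the sequence
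\begin{equation}\label{eq:five}
H^1(\Gamma,M)\longrightarrow K\xrightarrow{\ e\ }H^2(Q,\Z)\longrightarrow H^2(\Gamma,M)
\end{equation}
is exact. The map $e$ is compatible with restriction to subgroups of $\Gamma$ containing $T$. By naturality for the inclusion $\Z\to M$, the class $e(u)$ is, up to sign, the class of the central extension $\Gamma$ of $Q$.

For $c\in H^2(Q,\Z)$ and $k\in K$, let $c\cdot k\in H^2(Q,K)$ be the image of $c$ under the coefficient map $n\mapsto nk$.

\begin{lemma}\label{lem:symmetry}
For all $k,k'\in K$ we have $e(k)\cdot k'=e(k')\cdot k$.
\end{lemma}
\begin{proof}
Since $M$ is a commutative ring, $E_2$ is a graded commutative ring and $d_2$ is a derivation. The product $kk'$ lies in $E_2^{0,2}=0$. Hence $0=d_2(kk')=e(k)\cdot k'-e(k')\cdot k$.
\end{proof}

The following lemma is a cohomological form of an obstruction found in \cite{Matui}.

\begin{lemma}\label{lem:torsion}
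Let $\gamma\in\Aut(X,T)$ have prime order $p$.
\begin{enumerate}
\item If $\gamma$ is inert, the map $e$ associated with $\langle T\rangle\times\langle\gamma\rangle$ is not zero.
\item Some class in $K$ contains no $\gamma$-invariant function.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Gamma=\langle T\rangle\times\langle\gamma\rangle$. The free action of $\langle\gamma\rangle$ has a clopen fundamental domain, so $M$ is an induced $\langle\gamma\rangle$-module and $H^q(\langle\gamma\rangle,M)=0$ for $q\geq1$. Therefore $H^2(\Gamma,M)=H^2(\langle T\rangle,M^\gamma)=0$. By \eqref{eq:five}, $e$ maps onto $H^2(\Z/p\Z,\Z)\neq0$, which proves (1).

A $\gamma$-invariant function $f$ defines a $1$-cocycle of $\Gamma$ by $T\mapsto f$, $\gamma\mapsto0$. If every class contained such a function, $\gamma$ would be inert and the first map in \eqref{eq:five} would be onto. Then $e=0$, contrary to (1).
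\end{proof}

\begin{proposition}\label{prop:necessary}
In each of the cases \textup{(a)}, \textup{(b)}, \textup{(c)} of Theorem~\ref{thm:class}, there is a homomorphism with torsion-free kernel from $\Gamma$ to a target $A$ that sends $T$ to $t_A$.
\end{proposition}
\begin{proof}
(a) Let $z\in H_2(Q,\Z)$ and $\ell(k)=\langle e(k),z\rangle$. Lemma~\ref{lem:symmetry} gives $\ell(k)k'=\ell(k')k$ for all $k,k'$. If $\ell\neq0$, choose $k'$ such that $\ell(k')$ generates $\ell(K)$. As $K$ is torsion-free, every $k$ is then a multiple of $k'$, which is impossible. So $\ell=0$. By the universal coefficient theorem, $e$ takes its values in $\Ext(Q^{\rm ab},\Z)$, and Lemma~\ref{lem:symmetry} is an identity in $\Ext(Q^{\rm ab},K)$.

The group $Q^{\rm ab}$ is finitely generated. Fix a projection onto its torsion subgroup $B$. For torsion-free $N$, the Bockstein map gives a natural isomorphism
\[
\Hom(B,(\Q/\Z)\otimes N)\cong\Ext(B,N)=\Ext(Q^{\rm ab},N).
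\]
So $e(k)$ is the Bockstein of a unique character $\gamma\mapsto r_\gamma(k)$ of $Q$ that factors through $B$. The map $\gamma\mapsto r_\gamma\in\Hom(K,\Q/\Z)$ is a homomorphism with finite image, and
\begin{equation}\label{eq:sym}
r_\gamma(k)\otimes k'=r_\gamma(k')\otimes k\quad\text{in }(\Q/\Z)\otimes K .
\end{equation}
Let $m$ be the exponent of this image and let $r$ be an element of order $m$ in it. Choose $k_0$ with $r(k_0)=1/m$. If $r(k)=0$, then \eqref{eq:sym} gives $\frac1m\otimes k=0$, that is, $k\in mK$. Thus $\ker r=mK$, and $m$ is admissible.

The central extension defined by the Bockstein of a character is the pullback of $\Q\to\Q/\Z$ along that character. So, after replacing all the $r_\gamma$ by $-r_\gamma$ if necessary, there is a homomorphism $q\colon\Gamma\to\Q$ with $q(T)=1$ and $q(\gamma)+\Z=r_\gamma(u)$. The homomorphism $\gamma\mapsto(q(\gamma),r_\gamma)$ maps $\Gamma$ to $A_m$ and $T$ to $t_m$. If an element $\gamma$ of prime order were in its kernel, every $e(k)$ would restrict to zero on the subgroup of $Q$ generated by $\gamma$. This contradicts Lemma~\ref{lem:torsion}(1).

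(b) The rank of $K$ is at least two. Take distinct elements $k,k'$ of a basis, and apply the coordinate function $K\to\Z$ of $k'$ to the identity of Lemma~\ref{lem:symmetry}. This gives $e(k)=0$. Hence $e=0$. In particular $e(u)=0$, so $\Gamma=\langle T\rangle\times G$ for some $G$. By Lemma~\ref{lem:torsion}(1), $G$ is torsion-free.

(c) Here $K$ is a subgroup of $\Q$ with $u=1$, and $O$ is the inverse limit of the groups $\Z/q\Z$ with $1/q\in K$. For each such $q$ there is a factor map $X\to\Z/q\Z$, unique up to a translation, and each of its fibers has class $1/q$. So $\Gamma$ acts on these factors by translations, which defines a homomorphism $\Gamma\to O$ with $T\mapsto1$. If $\gamma$ is in its kernel, every class in $K$ contains a $\gamma$-invariant function. By Lemma~\ref{lem:torsion}(2), the kernel is torsion-free.
\end{proof}

\section{Extensions with a prescribed automorphism group}\label{sec:lift}
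Throughout this section, $\Gamma$, $t$, $Y$ and $G$ are as in Theorem~\ref{thm:lift}. Until the final proof, $G$ is assumed to be torsion-free. Note that $t$ has infinite order and that the elements of $\Gamma\setminus G$ have no fixed points in $Y$.

\subsection{Spaces of colorings}
For a finite set $\Lambda$, the group $\Gamma$ acts on $\Lambda^\Gamma$ by $(\gamma v)(\delta)=v(\delta\gamma)$. Elements of $\Gamma$ used as coordinates are called \emph{sites}. A continuous map $a\colon S\to\Lambda$ on a $\Gamma$-space defines an equivariant map $\hat a\colon S\to\Lambda^\Gamma$ by $\hat a(s)(\delta)=a(\delta s)$.

The letters $F,F',F_1,\dots$ always denote finite symmetric subsets of $G\setminus\{1\}$. The \emph{neighbors} of a site $\delta$ are the sites $g\delta$ with $g\in F$.

\begin{definition}
Let $\Col_F$ be the space of colorings of $\Gamma$ by the set $\{1,2,3\}^F$ in which neighbors have different colors, and let $V_F=\Col_F\times\{0,1\}^\Gamma$. A \emph{symbol} is a pair formed by a color and a bit. Two symbols \emph{clash} if their colors are equal.
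\end{definition}

Each site has $|F|$ neighbors and there are $3^{|F|}\ge2|F|+1$ colors. So every partial assignment of symbols without clashes between neighbors extends to a point of $V_F$. In particular $V_F$ is a Cantor set. A finite set $W\subseteq\Gamma$ is a \emph{window} for $f\in C(Y\times V_F)$ if $f(y,v)$ depends only on $y$ and $v|_W$. In that case $W\gamma$ is a window for $f\circ\gamma$.

Let $E\subseteq\Gamma$ be finite. An \emph{$E$-schedule} on a $\Gamma$-space $S$ is a continuous map $c\colon S\to\{1,\dots,n\}$ with $c(\gamma s)\ne c(s)$ for all $s$ and all $\gamma\in E\setminus\{1\}$. The space $Y\times\Col_F$ has an $E$-schedule whenever $F\supseteq(E\cap G)\setminus\{1\}$: record the color at the site $1$, together with the atom of $y$ in a sufficiently fine clopen partition of $Y$.

\subsection{Auxiliary lemmas}
The first lemma is the only place where we use that $G$ is torsion-free.

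\begin{lemma}\label{lem:lambda}
There is a $\Gamma$-invariant group homomorphism $\lambda\colon C(V_F)\to\Z$ with $\lambda(1)=1$.
\end{lemma}
\begin{proof}
Each $g\in F$ has infinite order, so the cosets $\langle g\rangle\delta$ partition $\Gamma$ into oriented lines. Right translations permute these lines and preserve their orientation. On each line, give weight $+1$ to the three translates of the periodic sequence $\cdots123123\cdots$ and weight $-1$ to the two translates of $\cdots1212\cdots$. This weighted family is invariant under translation and has total weight $1$.

Choose one of these five sequences for every $g\in F$ and every line of $g$, and use it as the $g$-th coordinate of the color on that line. Set all bits to $0$. The result is a point of $V_F$. The value of $f\in C(V_F)$ at this point depends on finitely many of the choices. Let $\lambda(f)$ be the sum of these values, each multiplied by the product of the weights of the choices. Including further choices does not alter the sum, because their total weight is $1$. So $\lambda$ is well defined, and it has the stated properties.
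\end{proof}

For $f\in C(Y\times V_F)$ we write $\lambda f\in C(Y)$ for the function $y\mapsto\lambda(f(y,\cdot))$.

Next we construct colorings with nearly the same statistics along every $t$-orbit. The proof combines a standard randomized coloring procedure (see \cite{Luby}) with the method of conditional expectations.

\begin{lemma}\label{lem:typical}
Let $V=V_{F_1}\times V_{F_2}$. There is a probability measure $\nu$ of full support on $V$ with the following property. For every finite set $\CH\subseteq C(Y\times V)$ and every $\varepsilon>0$, there are $F$ and a continuous equivariant map $\alpha$ from $S=Y\times\Col_F$ to $V$ such that
\[
\Bigl|\int h(y,\alpha(s))\,d\mu(s)-\int h\,d(\mu_Y\times\nu)\Bigr|<\varepsilon\qquad(h\in\CH,\ \mu\in\CM(S)).
\]
\end{lemma}
\begin{proof}
\emph{Step 1.} We first prove the statement with $V$ replaced by a full shift $\Lambda^\Gamma$ and $\nu$ by the uniform product measure, for all sufficiently large $F$.

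Let $W$ be a window for the functions in $\CH$, and let $c\colon S\to\{1,\dots,n\}$ be a $WW^{-1}$-schedule. For each $s$, the values $c(ws)$ with $w\in W$ are distinct. We define $a\colon S\to\Lambda$ successively on the sets $S_i=c^{-1}(i)$. For $h\in\CH$, let $h_i(s)$ be the average of $h(y,\omega)$ over those $\omega\in\Lambda^W$ that satisfy $\omega(w)=a(ws)$ whenever $c(ws)\le i$. Then $h_0(s)=\int h(y,\cdot)\,d\nu$ and $h_n(s)=h(y,\hat a(s))$. Moreover,
\[
h_i(s)-h_{i-1}(s)=\sum_{w\in W}\one_{S_i}(ws)\,\Delta_{h,w}(ws,a(ws)),
\]
where $\Delta_{h,w}\colon S_i\times\Lambda\to\R$ is locally constant, has mean zero in the second variable, and is determined by the values of $a$ on $S_1\cup\dots\cup S_{i-1}$.

Partition $S_i$ into clopen sets on which all the functions $\Delta_{h,w}(\cdot,\ell)$ are constant. Using Lemma~\ref{lem:towers}(1), divide each of these sets into $|\Lambda|$ almost equal parts, and let $a$ take a different value on each part. For $\mu\in\CM(S)$, the image measures $w\mu$ also belong to $\CM(S)$. Hence a sufficiently accurate division gives $|\int(h_i-h_{i-1})\,d\mu|<\varepsilon/n$ for all $h$ and $\mu$. Take $\alpha=\hat a$.

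\emph{Step 2.} We define a random point of each factor of $V$, independently for the two factors. In each round, every site proposes a symbol, uniformly and independently. A site that has no symbol yet accepts its proposal if it clashes neither with the symbol of an assigned neighbor nor with the current proposal of an unassigned neighbor. Each neighbor excludes one color. So, conditionally on the earlier rounds, the site accepts with probability at least $1/2$. Almost surely all sites are eventually assigned, and we let $\nu$ be the law of the result. If the first proposals agree with a point of $V$ on a finite set and on its neighbors, they are accepted on that set. Thus $\nu$ has full support.

Let $W$ be a window for $\CH$. The proposals of the first $n$ rounds form a point of a full shift $\Lambda^\Gamma$, and the partial assignment after $n$ rounds is a continuous equivariant function of this point. Let $b$ be the indicator of the event that some site of $W$ is unassigned in one of the factors. Its mean is at most $2|W|2^{-n}$. For $h\in\CH$, let $h'$ be the value of $h$ on the partial assignment if $b=0$, and let $h'=0$ if $b=1$. The value of $h$ on any completion differs from $h'$ by at most $\|h\|_\infty b$.

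Take $n$ large and apply Step 1, with a small error, to $b$ and to the functions $h'$. We obtain a partial assignment that depends continuously and equivariantly on $s\in S$. We may assume that $S$ has an $(F_1\cup F_2)$-schedule $c$. For $i=1,2,\dots$, give each unassigned site $\delta$ with $c(\delta s)=i$ the first symbol, in a fixed order, that clashes with no assigned neighbor. The completed assignment is the required map $\alpha$.
\end{proof}

We now describe how counts change under local modifications. Fix $V=V_F$ and a finite set $W\ni1$, and put $W^+=WW^{-1}\cup F$. A \emph{pattern} is the restriction to $W^+$ of a point of $V$. The point $v$ \emph{shows} the pattern $p$ at the site $\delta$ if $(\delta v)|_{W^+}=p$.

\begin{definition}
A \emph{move} is a pair $j=(p,p')$ of patterns that differ exactly at the site $1$. Its \emph{reverse} is $(p',p)$. If $v$ shows $p$ at $\delta$, \emph{performing $j$ at $\delta$} means replacing $v(\delta)$ by $p'(1)$. The result is again in $V$.
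\end{definition}

Let $f\in C(Y\times V)$ have window $W$. For $w\in W$, let $D_jf(y,w)$ be the change in $f(y,v)$ when $j$ is performed at $w$. It does not depend on $v$, since the pattern shown at $w$ determines $v|_W$. Reversing $j$ changes its sign. For a space $S$ over $Y$ and $\varphi\in C(S)$, put
\[
(\varphi*_jf)(s)=\sum_{w\in W}\varphi(ws)\,D_jf(y,w).
\]

This operation has the following meaning. Let $x\colon S\to V$ be continuous and equivariant, and let $U_j\subseteq S$ be disjoint clopen sets indexed by moves. Assume that $x(s)$ shows the first pattern of $j$ at $1$ for $s\in U_j$. Assume also that $\delta'\delta^{-1}\notin W^+$ whenever $\delta\neq\delta'$ and both $\delta s$ and $\delta's$ lie in $\bigcup_jU_j$. Perform $j$ in $x(s)$ at every site $\delta$ with $\delta s\in U_j$. No two changed sites are neighbors, and at most one lies in $W$. So we get a continuous equivariant map $x'\colon S\to V$ with
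\begin{equation}\label{eq:moves}
f(y,x'(s))=f(y,x(s))+\sum_j(\one_{U_j}*_jf)(s).
\end{equation}
We fix a set $J$ of moves containing exactly one member of each pair of mutually reverse moves.

\begin{lemma}\label{lem:homotopy}
There are $F'$ and functions $\Phi_j\in C(Y\times V\times V_{F'})$, $j\in J$, such that for every $f\in C(Y\times V)$ with window $W$,
\[
f=\lambda f+\sum_{j\in J}\Phi_j*_jf\qquad\text{on }Y\times V\times V_{F'}.
\]
In particular, if $D_jf=0$ for all $j$, then $f$ is a function of $y$.
\end{lemma}
\begin{proof}
Choose $F'$ so that $Y\times V_{F'}$ has a $W^+$-schedule $c$, with values in $\{1,\dots,n\}$. Given $(y,v,z,\sigma)\in Y\times V\times V\times V_{F'}$, we recolor $z$ into $v$ in two passes of $n$ steps each. Step $i$ of either pass acts on the sites $\delta$ with $c(\delta y,\delta\sigma)=i$.

In the first pass, $\delta$ receives the first symbol that clashes neither with the current symbols of its neighbors nor with their symbols in $v$. Such a symbol exists because at most $2|F|$ colors are excluded. In the second pass, $\delta$ receives $v(\delta)$. This causes no clash: each neighbor carries either its symbol in $v$, or a symbol that was chosen not to clash with $v(\delta)$.

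Every step is a modification as in \eqref{eq:moves}. Let $N_j(y,v,z,\sigma)$ be the number of steps at which $j$ is performed at the site $1$, minus the same number for the reverse of $j$. Adding up the steps,
\[
f(y,v)-f(y,z)=\sum_{j\in J}\sum_{w\in W}N_j(wy,wv,wz,w\sigma)\,D_jf(y,w).
\]
Apply $\lambda$ in the variable $z$. Since $\lambda$ is invariant and $\lambda(1)=1$, we get the formula with $\Phi_j(y,v,\sigma)=\lambda(N_j(y,v,\cdot,\sigma))$.
\end{proof}

The last lemma will eliminate unwanted automorphisms. Call $\rho\in C(Y\times V)$ a \emph{marking} if it is not a function of $y$ alone and $\rho\circ\gamma\ne\rho$ for all $\gamma\neq1$. For a word $\omega=\omega_0\cdots\omega_L$ of integers and $\psi\in C(Y\times V)$, let $[\omega]_\psi$ be the indicator of the set
\[
\{x:\ \psi(t^ix)=\omega_i\text{ for }0\le i\le L\}.
\]

\begin{lemma}\label{lem:separate}
Let $\rho$ be a marking, and let $\psi\in C(Y\times V)$ satisfy $\psi\ne\rho\circ\gamma$ for all $\gamma\in\Gamma$. There is a word $\omega$ with the following property. For every sufficiently large finite set $W$, there are moves $j_0,j_1$, a site $a$ and a point $y_0\in Y$ such that, for all sufficiently small clopen neighborhoods $B$ of $y_0$,
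\[
\one_B*_{j_1}f-\one_B*_{j_0}f=\begin{cases}\one_B\circ a&\text{if }f=[\omega]_\rho,\\ 0&\text{if }f=[\omega]_\psi.\end{cases}
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:homotopy}, there are a nonempty open set $O\subseteq Y$ and points $v^0,v^1\in V$ that differ only at one site $a$, with $\rho(y,v^0)\neq\rho(y,v^1)$ for $y\in O$. Let $W_0$ be a common window for $\rho$ and $\psi$ that contains $a$ and its neighbors. Let $r$ be the largest integer with $t^r\in W_0W_0^{-1}$, and put
\[
E=\{t^{-i}w^{-1}a:\ w\in W_0,\ 0\le i\le r\}.
\]
Note that $1\in E$. For a word $\omega$ of length $L+1$, the functions $[\omega]_\rho\circ\gamma$ and $[\omega]_\psi\circ\gamma$ have the window $\bigcup_{0\le i\le L}W_0t^i\gamma$. This window can contain both $a$ and $t^La$ only if $\gamma\in E$. Indeed, $wt^i\gamma=a$ and $w't^{i'}\gamma=t^La$ give $w'w^{-1}=t^{L-i'+i}$, whence $i\le r$.

Consider the sets $\{\psi\circ\gamma\ne\rho\}$ for $\gamma\in E$, and $\{\rho\circ\gamma\neq\rho\}$ for $\gamma\in E\setminus\{1\}$. They are nonempty and open. Inside each of them choose a product $O_k\times C_k$, where $O_k\subseteq Y$ is nonempty and open and $C_k\subseteq V$ is a nonempty cylinder whose support contains $W_0$. Number them by $k=1,\dots,N$.

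Fix $y\in O$. By minimality there are times $0<n_1<\dots<n_N<L$, as far apart as we like, with $t^{n_k}y\in O_k$ and $t^Ly\in O$. Take them so far apart that $W_0$, $W_0t^L$ and the supports of the $C_k$ translated by $t^{n_k}$ are pairwise disjoint and not adjacent. Then there is $v\in V$ with $t^{n_k}v\in C_k$ for all $k$, such that $v$ and $t^Lv$ agree with $v^0$ on $W_0$. For $\alpha,\beta\in\{0,1\}$, let $x^{\alpha\beta}$ be obtained from $(y,v)$ by placing $v^\alpha(a)$ at $a$ and $v^\beta(a)$ at $t^La$. Define $\omega_i=\rho(t^ix^{11})$ for $0\le i\le L$, and
\[
\Delta f(\gamma)=f(\gamma x^{11})-f(\gamma x^{01})-f(\gamma x^{10})+f(\gamma x^{00}).
\]

Let $f$ be $[\omega]_\rho$ or $[\omega]_\psi$. If $\gamma\notin E$, then $f\circ\gamma$ ignores one of the two modified sites, so $\Delta f(\gamma)=0$. If $\gamma\in E$, the choice of the times $n_k$ makes all four terms vanish, unless $f=[\omega]_\rho$ and $\gamma=1$. In that case the first and last letters of $\omega$ show that only $f(x^{11})$ is nonzero, so $\Delta f(1)=1$.

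Finally, let $W\ni 1,a$ be a window for both functions. Let $j_\beta$ be the move which, performed at $a$, turns $x^{0\beta}$ into $x^{1\beta}$, and let $y_0=ay$. For $w\in W$ we have
\[
D_{j_1}f(w^{-1}y_0,w)-D_{j_0}f(w^{-1}y_0,w)=\Delta f(w^{-1}a).
\]
The left side is locally constant in $y_0$, and the lemma follows.
\end{proof}

\subsection{Main results}
The next proposition is the inductive step of the construction.

\begin{proposition}\label{prop:step}
Let $X=Y\times V_F$, let $\rho_0\in C(X)$ be a marking, and let $\CH\subseteq C(X)$ be finite. There are $F''$ and a continuous equivariant map $\pi$ from $X'=Y\times V_{F''}$ to $X$, preserving the coordinate $y$, such that:
\begin{enumerate}
\item for each $f\in\CH$, the function $f\circ\pi$ is cohomologous to a function of $y$;
\item if $f\in\CH$ is non-negative and not identically zero, then $\int f\circ\pi\,d\mu>0$ for all $\mu\in\CM(X')$;
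\item $\rho_0\circ\pi$ is a marking.
\end{enumerate}
If $\rho,\psi\in C(X)$ satisfy the hypotheses of Lemma~\ref{lem:separate}, we can also arrange that:
\begin{enumerate}
\item[(4)] for some word $\omega$, the functions $[\omega]_\rho\circ\pi$ and $[\omega]_\psi\circ\pi$ are cohomologous to functions $h,h'\in C(Y)$ with $\max_{\mu\in\CM(Y)}\int h\,d\mu\ne\max_{\mu\in\CM(Y)}\int h'\,d\mu$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Preparation.} Write $V=V_F$ and fix a window $W_0$ for $\rho_0$. Each coset of $\langle t\rangle$ contains at most one element of finite order, because $t$ is central and has infinite order. So $W_0^{-1}W_0\langle t\rangle$ contains finitely many elements $\gamma\neq1$ of finite order. For each of them, add the indicator of $\{\rho_0\circ\gamma\neq\rho_0\}$ to $\CH$. Add also $\rho_0$ and, for (4), the two functions given by Lemma~\ref{lem:separate}.

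Let $W\supseteq W_0\cup\{1\}$ be a window for $\CH$, large enough for that lemma. Let $J$, $F'$ and $\Phi_j$ be as in Lemma~\ref{lem:homotopy}. Choose a partition $\CP$ of $Y$ into nonempty clopen sets such that, for all $f\in\CH$, $v\in V$, $j\in J$ and $w\in W$, the functions $y\mapsto f(y,v)$ and $y\mapsto D_jf(w^{-1}y,w)$ are constant on its atoms. Then $\varphi*_jf$ is a linear combination of the functions $(\varphi\one_P)\circ w$, with integer coefficients independent of $\varphi$. Consequently, for $f\in\CH$,
\begin{equation}\label{eq:cohom}
\varphi\one_P\sim\varphi'\one_P\text{ for all }P\in\CP\quad\Longrightarrow\quad\varphi*_jf\sim\varphi'*_jf.
\end{equation}

\emph{Reserved sites.} Let $Z\subseteq V_{F'}$ be the set of points with bit $1$ at the site $1$ and bit $0$ at all other sites of $W^+$. For $\sigma\in V_{F'}$,
\begin{equation}\label{eq:isolated}
\delta\sigma,\ \delta'\sigma\in Z\text{ and }\delta\ne\delta'\quad\Longrightarrow\quad\delta'\delta^{-1}\notin W^+ .
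\end{equation}
Choose pairwise disjoint nonempty clopen subsets $Z^0$ and $Z_j^+,Z_j^-$ ($j\in J$) of $Z$. Write $[p]\subseteq V$ for the cylinder of a pattern $p$. For $j=(p,p')\in J$, put $R_j^+=[p]\times Z_j^+$ and $R_j^-=[p']\times Z_j^-$. For every pattern $p$, put $R_p^0=[p]\times Z^0$.

Let $\nu$ be the measure on $V\times V_{F'}$ given by Lemma~\ref{lem:typical}. It has full support and $Y$ is minimal. So there is $\eta>0$ with $\mu(P)\nu(R)\ge\eta$ for all $\mu\in\CM(Y)$, all $P\in\CP$ and each of the sets $R$ just defined.

\emph{The target values.} By Lemma~\ref{lem:towers}(2), there are $h_j\in C(Y)$ such that
\begin{equation}\label{eq:target}
\Bigl|\int h_j\one_P\,d\mu-\int\Phi_j\one_P\,d(\mu\times\nu)\Bigr|<\eta/4\qquad(j\in J,\ P\in\CP,\ \mu\in\CM(Y)).
\end{equation}
For $f\in\CH$ define
\[
f^\flat=\lambda f+\sum_{j\in J}h_j*_jf\in C(Y).
\]
We will construct $\pi$ so that $f\circ\pi\sim f^\flat$.

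For (4), choose the $h_j$ with error less than $\eta/8$ in \eqref{eq:target}. Take $j_0,j_1$ and $B$ as in Lemma~\ref{lem:separate}, with $\mu(B)<\eta/16$ for all $\mu\in\CM(Y)$. Adding $\pm\one_B$ to the appropriate functions $h_j$ adds $\one_B*_{j_1}f-\one_B*_{j_0}f$ to each $f^\flat$, and \eqref{eq:target} remains true. This modification leaves $[\omega]_\psi^\flat$ unchanged. It strictly increases the integral of $[\omega]_\rho^\flat$ for every $\mu\in\CM(Y)$. So the two maxima in (4) differ either before or after the modification, and we keep a choice for which they differ.

\emph{The map $\pi$.} Apply Lemma~\ref{lem:typical}, with $\varepsilon=\eta/4$, to the functions $\Phi_j\one_P$ and $\one_P\one_R$. We obtain $S=Y\times\Col_{F''}$ and $\alpha=(x,\sigma)\colon S\to V\times V_{F'}$. Put
\[
\varphi_j(s)=\Phi_j(y,\alpha(s)),\qquad R^\pm_{j,P}=\{s:\ y\in P,\ \alpha(s)\in R_j^\pm\},
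\]
and define $R^0_{p,P}$ in the same way. For every $\mu\in\CM(S)$, all these sets have measure greater than $3\eta/4$, while $|\int(h_j-\varphi_j)\one_P\,d\mu|<\eta/2$. Lemma~\ref{lem:towers}(3) gives clopen sets $U_{j,P}^\pm\subseteq R^\pm_{j,P}$ with
\begin{equation}\label{eq:correct}
\one_{U^+_{j,P}}-\one_{U^-_{j,P}}\sim(h_j-\varphi_j)\one_P .
\end{equation}

Since $\rho_0$ is not a function of $y$, there are $j_*\in J$, $w_*\in W_0$ and $P_*\in\CP$ with $D_{j_*}\rho_0(w_*^{-1}y,w_*)\neq0$ for $y\in P_*$. Let $U$ and $i$ be given by the last assertion of Lemma~\ref{lem:towers}(3) for the pair $(j_*,P_*)$. Regard all the sets above as subsets of $X'=S\times\{0,1\}^\Gamma$, and let
\[
U'=\{(s,b):\ s\in U,\ b(1)=1\}.
\]
Add $U'$ to $U^+_{j_*,P_*}$ and add $t^iU'$ to $U^-_{j_*,P_*}$. As $\one_{U'}\sim\one_{t^iU'}$, relation \eqref{eq:correct} still holds.

Define $\pi(s,b)=(y,x'(s,b))$, where $x'(s,b)$ is obtained from $x(s)$ as follows. At each site $\delta$ with $\delta(s,b)\in U^+_{j,P}$ perform $j$, and at each site $\delta$ with $\delta(s,b)\in U^-_{j,P}$ perform the reverse of $j$. This is allowed by \eqref{eq:isolated}.

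\emph{Verification.} By Lemma~\ref{lem:homotopy}, \eqref{eq:moves}, \eqref{eq:correct} and \eqref{eq:cohom}, every $f\in\CH$ satisfies
\[
f\circ\pi=\lambda f+\sum_{j\in J}\Bigl(\varphi_j+\sum_{P\in\CP}\bigl(\one_{U^+_{j,P}}-\one_{U^-_{j,P}}\bigr)\Bigr)*_jf\ \sim\ f^\flat .
\]
This proves (1) and (4).

A function $f$ as in (2) is positive on some set $P\times[p]$. If $s\in R^0_{p,P}$, no site of $W^+$ is changed, by \eqref{eq:isolated} and the choice of $Z^0$. So $f\circ\pi$ is positive on $R^0_{p,P}$, which proves (2).

For (3), choose $s$ with $w_*s\in U$, and points $b,b'\in\{0,1\}^\Gamma$ that differ only at $w_*$. Then $x'(s,b)$ and $x'(s,b')$ differ exactly at the two sites $w_*$ and $t^iw_*$. The second site is not in $W$, by \eqref{eq:isolated}. So the values of $\rho_0\circ\pi$ at $(s,b)$ and $(s,b')$ differ by $\pm D_{j_*}\rho_0(y,w_*)\ne0$, and $\rho_0\circ\pi$ is not a function of $y$.

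Let $H$ be the group of all $\gamma$ with $\rho_0\circ\pi\circ\gamma=\rho_0\circ\pi$. For $\gamma\in H$, the function $\rho_0\circ\gamma$ separates $\pi(s,b)$ from $\pi(s,b')$, so $W_0\gamma$ contains $w_*$ or $t^iw_*$. Hence $H$ is finite and contained in $W_0^{-1}W_0\langle t\rangle$. If $\gamma\in H$ were not the identity, the indicator of the nonempty set $\{\rho_0\circ\gamma\ne\rho_0\}$ would belong to $\CH$ and vanish on the image of $\pi$. This contradicts (2). So $H$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Assume (2). Every class in $K^0(X,t)$ contains a function of $y$, and such a function is $G$-invariant. By Lemma~\ref{lem:torsion}(2), $G$ has no element of prime order.

Now assume (1). Let $X_1=Y\times V_\emptyset=Y\times\{0,1\}^\Gamma$, and let $\rho_0$ be the bit at the site $1$, which is a marking. Proposition~\ref{prop:step} produces spaces and maps
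\[
X_1\longleftarrow X_2\longleftarrow X_3\longleftarrow\cdots .
\]
We use the same name for a function and for its pullbacks, and we keep $\rho_0$ a marking on every $X_n$. The sets $C(X_k)$ are countable. So we can arrange that each pair $(f,\psi)\in C(X_k)^2$, for each $k$, is treated at some stage $n\ge k$. Treating the pair means the following. We take $\CH=\{f\}$ and $\rho=\rho_0+2f$, which is a marking on $X_n$ because its parity is $\rho_0$. If $\psi\neq\rho\circ\gamma$ on $X_n$ for every $\gamma\in\Gamma$, we also require Proposition~\ref{prop:step}(4).

The inverse limit $X_\infty$ is a space over $Y$. Every $f\in C(X_\infty)$ comes from some $X_k$, so it is cohomologous to some $h\in C(Y)$. Every nonempty closed $t$-invariant set $X\subseteq X_\infty$ maps onto $Y$, and every measure in $\CM(Y)$ lifts to $X$. Therefore
\begin{equation}\label{eq:range}
\Bigl\{\int f\,d\mu:\ \mu\in\CM(X)\Bigr\}=\Bigl\{\int h\,d\mu:\ \mu\in\CM(Y)\Bigr\}.
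\end{equation}
The right side does not depend on $X$. Two disjoint minimal sets would be separated by a clopen set, whose indicator would violate this. So $X_\infty$ has a unique $t$-minimal subset, which we call $X$.

By uniqueness, $X$ is $\Gamma$-invariant. It is infinite and minimal, hence a Cantor set. Every function in $C(X)$ extends to $X_\infty$, so the order embedding $K^0(Y,t)\to K^0(X,t)$ is onto. It is thus an isomorphism of unital ordered groups.

For $\gamma\neq1$, the set $\{\rho_0\circ\gamma\neq\rho_0\}$ is nonempty in every $X_n$. Applying Proposition~\ref{prop:step}(2) to its indicator, we get
\begin{equation}\label{eq:faithful}
\rho_0\circ\gamma\neq\rho_0\quad\text{on }X\qquad(\gamma\ne1).
\end{equation}
In particular, $\Gamma$ acts faithfully on $X$.

It remains to show that every $\phi\in\Aut(X,t)$ belongs to $\Gamma$. Let $f\in C(X_k)$ and $\rho=\rho_0+2f$. After increasing $k$, the function $\rho\circ\phi$ is the restriction to $X$ of some $\psi\in C(X_k)$. Consider the stage at which $(f,\psi)$ is treated. If Proposition~\ref{prop:step}(4) was required there, then by \eqref{eq:range} the functions $[\omega]_\rho$ and $[\omega]_\psi$ have different maximal integrals over $\CM(X)$. This is impossible, because $[\omega]_\psi=[\omega]_\rho\circ\phi$ on $X$ and $\phi$ permutes $\CM(X)$.

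Hence $\rho\circ\phi=\rho\circ\gamma$ on $X$ for some $\gamma\in\Gamma$. Reducing modulo $2$ gives $\rho_0\circ\phi=\rho_0\circ\gamma$, and then $f\circ\phi=f\circ\gamma$. By \eqref{eq:faithful}, the first equality determines $\gamma$, so $\gamma$ does not depend on $f$. The functions $f$ separate the points of $X$. Thus $\phi=\gamma$.
\end{proof}

\section{Subshifts with a virtually cyclic automorphism group}\label{sec:subshift}
Fix a class with dimension group $(K,K^+,u)$ and an admissible integer $m$. We construct a skew product with fiber $\Z/m\Z$ over a subshift with one asymptotic component. Dimension groups of finite skew products were studied in \cite{Matui,GH}.

\subsection{A directive sequence of morphisms}
For a Bratteli diagram we denote the vertex sets by $I_n$ and the incidence matrices by $M_n=(M_n(b,a))_{b\in I_{n+1},\,a\in I_n}$. Its dimension group is the direct limit of the maps $M_n\colon\Z^{I_n}\to\Z^{I_{n+1}}$. An order on the diagram is described, for $n\ge1$, by words $\tau_n(b)$ over $I_n$ in which each $a$ occurs $M_n(b,a)$ times. We need two facts from \cite[Section~4]{ChD}; the first goes back to \cite{CD22}.
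\begin{itemize}
\item[(B1)] Every class is represented by a diagram in which, for all $n\geq1$, $|I_n|>n$ and the entries of $M_n$ are at least $|I_{n+1}|$.
\item[(B2)] Enumerate each $I_n$ as $a_{1,n},\dots,a_{z_n,n}$, with $z_n\geq3$. Suppose that, for all $n\geq1$ and all $i$, the word $\tau_n(a_{i,n+1})$ contains every letter, begins with $a_{1,n}^{\,i}a_{2,n}$, ends with $a_{z_n,n}$, and does not contain $a_{z_n,n}a_{1,n}$. Then the Bratteli--Vershik system is conjugate to a minimal subshift with exactly one asymptotic component.
\end{itemize}

Start with a diagram as in (B1). Fix a surjection $\ell\colon K\to\Z/m\Z$, whose kernel is $mK$, and $w\in K$ with $\ell(w)=1$. After discarding initial levels, $|I_n|\ge3$ and $w$ is represented by vectors $w_n\in\Z^{I_n}$ with $w_{n+1}=M_nw_n$ for all $n\geq1$. Let $\ell(a)$ be the value of $\ell$ on the class of the basis vector $a\in I_n$. Then $\sum_a\ell(a)w_n(a)=1$ in $\Z/m\Z$. The class of $a$ is congruent to $\ell(a)w$ modulo $mK$, so after telescoping we have
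\begin{equation}\label{eq:congruence}
M_n(b,a)\equiv\ell(a)\,w_{n+1}(b)\pmod m .
\end{equation}
By (B1), further telescoping gives $M_n(b,a)\ge C_n|I_{n+1}|$, where $C_n$ is any constant that we prescribe before choosing level $n+1$.

Let $\CG_n$ be the directed graph with vertex set $\Z/m\Z$ and one edge $(i,a)$ from $i$ to $i+w_n(a)$ for each $i\in\Z/m\Z$ and $a\in I_n$. It is connected, since the $w_n(a)$ generate $\Z/m\Z$. Let $\theta$ denote the translation by $1$, which acts on $\CG_n$. A word $\omega$ over $I_n$ labels a unique path starting at $0$. We write $\langle\omega\rangle$ for the formal sum of the edges of this path.

Put $N_a=\sum_i(i,a)$, which is a $\theta$-invariant cycle. Let $\beta_n=\langle\omega\rangle$ for some word $\omega$ in which the number of occurrences of each $a$ is congruent to $\ell(a)$. The corresponding path goes from $0$ to $1$. For $b\in I_{n+1}$, let $k(b)\in\{0,\dots,m-1\}$ be the residue of $w_{n+1}(b)$.

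\begin{lemma}\label{lem:words}
If the constants $C_n$ are large enough, the diagram has an order that satisfies the hypothesis of \textup{(B2)} and, for some positive integers $n_{b,a}$,
\begin{equation}\label{eq:chain}
\langle\tau_n(b)\rangle=\sum_{0\le s<k(b)}\theta^s\beta_n+\sum_{a\in I_n}n_{b,a}N_a .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:congruence}, there are unique integers $n_{b,a}$ for which the right side of \eqref{eq:chain} contains $M_n(b,a)$ edges with label $a$. Write $a_1,a_2,a_z$ for the first, second and last letters of $I_n$, and let $b=a_{i,n+1}$.

In the right side of \eqref{eq:chain}, replace $n_{b,a}$ by positive integers $n'_a$. Then subtract $\langle a_1^ia_2\rangle$ and the edge with label $a_z$ that ends at $k(b)$. Choose the $n'_a$ so that all coefficients of the resulting sum are positive, and so that each edge with label $a_2$ has a larger coefficient than each edge with label $a_z$. This is possible with $n'_a\le C|I_{n+1}|$, where $C$ depends only on $m$ and $\beta_n$. If $C_n$ is large, then $n'_a\le n_{b,a}$.

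View the sum as a multigraph, and fuse each edge labeled $a_z$ with an edge labeled $a_2$ that starts at its endpoint. A copy of every edge labeled $a_2$ is left over, so the multigraph remains connected. Its in-degrees and out-degrees are those of a trail from the end of $\langle a_1^ia_2\rangle$ to the start of the subtracted last edge. By Euler's theorem, there is such a trail using every edge. In its label $\omega$, each $a_z$ is followed by $a_2$.

The word $a_1^ia_2\,\omega\,a_z$ satisfies the conditions in (B2), and it satisfies \eqref{eq:chain} with $n'_a$ in place of $n_{b,a}$. Finally, $N_a$ is a sum of closed paths labeled by powers of $a$. Insert $n_{b,a}-n'_a$ copies of each of them just before an occurrence of its first edge in $\omega$. This creates no subword $a_za_1$, and the result is the required word $\tau_n(b)$.
\end{proof}

\subsection{Main results}
Let $(Z,S)$ be the Bratteli--Vershik system of Lemma~\ref{lem:words}. It has dimension group $(K,K^+,u)$ and a refining sequence of Kakutani--Rokhlin partitions, generating the topology, whose towers at level $n$ are indexed by $I_n$. Choose $c\in C(Z)$ with sum $w_1(a)$ along each tower $a\in I_1$. Define
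\[
\tilde Z=Z\times\Z/m\Z,\qquad\tilde S(z,i)=(Sz,i+c(z)),\qquad\theta(z,i)=(z,i+1).
\]

\begin{lemma}\label{lem:skew}
The system $(\tilde Z,\tilde S)$ is conjugate to a minimal subshift with at most $m$ asymptotic components. The automorphism $\theta$ is inert, and $K^0(\tilde Z,\tilde S)\cong(K,K^+,mu)$.
\end{lemma}
\begin{proof}
The system is expansive because $(Z,S)$ is. The towers of level $n$ lift to towers indexed by the edges of $\CG_n$, the tower $(i,a)$ having its base in $Z\times\{i\}$. The tower $(i,b)$ of level $n+1$ runs through the towers of level $n$ along the path $\theta^i\langle\tau_n(b)\rangle$. It visits all of them, so the system is minimal.

Distinct asymptotic points of $\tilde Z$ project to distinct asymptotic points of $Z$. Conversely, if $z$ and $z'$ are asymptotic, each $(z,i)$ is asymptotic to some $(z',i')$. Fix a point $z_0$ whose orbit lies in the unique asymptotic component of $Z$. Then every asymptotic component of $\tilde Z$ contains the orbit of one of the $m$ points $(z_0,i)$.

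Let $f\in C(\tilde Z)$ be constant on the levels of the $n$-th partition. Its tower sums define a function $\Sigma$ on the edges of $\CG_n$, which we extend linearly. By \eqref{eq:chain}, the sum of $f\circ\theta-f$ along the tower $(i,b)$ of level $n+1$ is
\[
\Sigma(\theta^{i+k(b)}\beta_n)-\Sigma(\theta^i\beta_n).
\]
This is also the sum of $h\circ\tilde S-h$ along that tower, where $h(z,i)=\Sigma(\theta^i\beta_n)$. So $f\circ\theta\sim f$, and $\theta$ is inert.

Summation over the fibers defines a positive surjective homomorphism $p_*\colon K^0(\tilde Z,\tilde S)\to K$ with $p_*[1]=mu$. Let $p^*$ be the pullback. Since $\theta$ is inert, $p^*p_*$ is multiplication by $m$. Hence $p_*$ is injective, and $p_*[f]\ge0$ implies $m[f]\geq0$, so $[f]\ge0$. Thus $p_*$ is an order isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subshift}]
The unit of $K^0(\tilde Z,\tilde S)$ is divisible by $m$. So there is a factor map from $\tilde Z$ onto the rotation of $\Z/m\Z$. Let $Y$ be one of its fibers and $T=\tilde S^m|_Y$. This induced system is conjugate to a minimal subshift and has at most $m$ asymptotic components. Since $m[\one_Y]=[1]$, its dimension group is $(K,K^+,u)$.

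The group $\langle\tilde S,\theta\rangle\cong\Z\times\Z/m\Z$ permutes the fibers, and $\langle\tilde S\rangle$ does so transitively. Let $A$ be the stabilizer of $Y$ in this group. It acts freely on $Y$ by inert automorphisms, and $A/\langle T\rangle\cong\Z/m\Z$. The group $\Aut(Y,T)/\langle T\rangle$ acts freely on a nonempty set of at most $m$ asymptotic components. Therefore $\Aut(Y,T)=A$.

Now let $\Gamma$ be any group of inert automorphisms of a system in the class, containing $\langle T\rangle$ with finite index $n$. Proposition~\ref{prop:necessary} gives a homomorphism $\Gamma\to A_{m'}$ with $T\mapsto t_{m'}$. Its kernel is torsion-free and meets $\langle T\rangle$ trivially, so it is trivial. The quotient $A_{m'}/\langle t_{m'}\rangle$ is cyclic of order $m'$. Hence $n$ divides $m'$, $n$ is admissible, and the image of $\Gamma$ is the subgroup $A_n$.

Applied to $A$, this gives $\Aut(Y,T)\cong A_m$. It also proves the last assertion, because $\langle T\rangle$ has finite index in any virtually cyclic automorphism group.
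\end{proof}

\section{Automorphism groups within a strong orbit equivalence class}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Clearly (2) implies (1), and (1) implies (3) by Proposition~\ref{prop:necessary}.

Assume (3). The target $A$ acts faithfully by inert automorphisms on a system $Y$ in the class, with $t_A$ acting as the transformation. In case (a) this is Theorem~\ref{thm:subshift}. In case (b) any system in the class will do, and in case (c) we take the odometer itself. So $\Gamma$ acts on $Y$ with torsion-free kernel. Theorem~\ref{thm:lift} gives a system $X$ in the class with $\Aut(X,t)=\Gamma$. The isomorphism $K^0(Y,t)\to K^0(X,t)$ is $\Gamma$-equivariant, so all these automorphisms are inert.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Let $G$ be countable and torsion-free, and let $(Y,T)$ be any minimal Cantor system. Let $\Z\times G$ act on $Y$ through its first factor. Theorem~\ref{thm:lift} gives a system strong orbit equivalent to $(Y,T)$ with automorphism group $\Z\times G$.

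Conversely, the dimension group of a Sturmian subshift is an ordered subgroup $\Z+\alpha\Z$ of $\R$ with unit $1$. Its class is rigid and $K$ is free abelian. By Proposition~\ref{prop:necessary}, every automorphism group in this class is of the form $\langle T\rangle\times G$ with $G$ torsion-free.
\end{proof}

Theorem~\ref{thm:lift} also applies to faithful actions, where it removes automorphisms.

\begin{corollary}
Let $(Y,T)$ be a minimal Cantor system. Every countable subgroup of $\Aut(Y,T)$ containing $T$ is the full automorphism group of an extension that is strong orbit equivalent to $(Y,T)$.
\end{corollary}

\begin{remark}
Condition (3) of Theorem~\ref{thm:class} is easy to test. Let $\Gamma$ be the braid group on $n\ge3$ strands and $t$ the full twist. This group is torsion-free, and $t$ maps to $N=n(n-1)$ in its abelianization $\Z$. So $(\Gamma,t)$ occurs in a rigid class if and only if $K/NK$ is cyclic of order $N$ and generated by $u$. The braid group on three strands, with this $t$, occurs in the class of the $5$-adic odometer. It does not occur in the class of the dyadic odometer or in a Sturmian class. The integer Heisenberg group occurs in no rigid class, since its center lies in its commutator subgroup.
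\end{remark}

\begin{remark}
Three problems are not settled here. We do not classify the groups that act nontrivially on the dimension group, although Theorem~\ref{thm:lift} applies to such actions. We do not treat infinitely generated groups outside cases (b) and (c) of Theorem~\ref{thm:class}, beyond the existence results above. Finally, we do not know whether a minimal subshift in a Sturmian class can have an automorphism that is not a power of the shift.
\end{remark}

\end{document}
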